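\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the Gurvits--Samorodnitsky bounds on the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Gurvits and Samorodnitsky
that $F(A)\le \Per(A)\le 2^n F(A)$ for a doubly stochastic $n\times n$ matrix
$A$, where $F(A)=\prod_{i,j}(1-a_{ij})^{1-a_{ij}}$. The lower bound, in its
general form, comes from the second derivative test and a count of linear
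equations. It uses neither Schrijver's inequality, nor stable polynomials, nor
graph lifts.

The upper bound follows in a few lines from an old inequality of Minc, with
$1.84$ in place of $2$.
\end{abstract}

\section{Introduction}
Let $A=(a_{ij})$ be an $n\times n$ matrix with nonnegative entries. Its permanent
\[
\Per(A)=\sum_{\sigma\in S_n}\prod_{i=1}^n a_{i\sigma(i)}
\]
is the total weight of the perfect matchings in a weighted bipartite graph.
Exact evaluation is $\#P$-hard \cite{Valiant}, so one looks for estimates.

\head{Randomized approximation:} Jerrum, Sinclair and Vigoda \cite{JSV} achieve
any prescribed relative error in polynomial time, by sampling matchings.

\head{Deterministic approximation:} Linial, Samorodnitsky and Wigderson
\cite{LSW} obtained the factor $e^n$ by scaling the rows and the columns of $A$
until it is nearly doubly stochastic. Gurvits and Samorodnitsky \cite{GS}
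lowered this to $2^n$, by an explicit two-sided estimate for the permanent of
the scaled matrix. Better algorithms are now available, with factors $2^{n/2}$
\cite{AR}, $(1+\varepsilon)^n$ \cite{DJ}, and $e^{o(n)}$ \cite{KLM}. The
estimate of \cite{GS}, and especially its lower half, remains a basic tool.

\subsection{Our results}
We give a simpler proof of this estimate. A nonnegative matrix is
\emph{stochastic} if its rows sum to $1$, and \emph{doubly stochastic} if its
columns do as well. We write $\Omega_n$ for the set of doubly stochastic
$n\times n$ matrices. Logarithms are natural, and $0^0=1$. Let
$F(A)=\prod_{i,j}(1-a_{ij})^{1-a_{ij}}$. The main result of \cite{GS} is
\begin{equation}\label{eq:main}
F(A)\le \Per(A)\le 2^n\cdot F(A)\qquad\text{for all } A\in\Omega_n,
\end{equation}
together with its algorithmic consequence.

\begin{theorem}[\cite{GS}]\label{thm:alg}
Given a nonnegative rational $n\times n$ matrix $A$, one can compute in
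deterministic polynomial time a number $P$ with $P\le\Per(A)\le 2^nP$.
\end{theorem}

Each half of \eqref{eq:main} is established in \cite{GS} in a more general
form, and these are the forms we prove.

\subsubsection*{Lower bound}
For a nonnegative matrix $A$ and for $B\in\Omega_n$, let
\[
W(A,B)=\prod_{i,j=1}^n a_{ij}^{\,b_{ij}}\cdot
\frac{(1-b_{ij})^{1-b_{ij}}}{b_{ij}^{\,b_{ij}}}.
\]
The maximum of $W(A,B)$ over $B$ is known as the \emph{Bethe permanent} of $A$.

\begin{theorem}[\cite{Gurvits,GS}]\label{thm:lower}
For every nonnegative $n\times n$ matrix $A$ and every $B\in\Omega_n$,
\[
\Per(A)\ge W(A,B).
\]
\end{theorem}

Since $W(A,A)=F(A)$ for $A\in\Omega_n$, this contains the left half of
\eqref{eq:main}.

\subsubsection*{Upper bound}
The right half needs no assumption on the columns. Our proof happens to give a
slightly better constant than that of \cite{GS}.

\begin{theorem}\label{thm:upper}
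Let $C=e^{1/\sqrt e}<1.84$. For every stochastic $n\times n$ matrix $A$,
\[
\Per(A)\le C^n\cdot F(A).
\]
\end{theorem}

Apart from calculus and the diagonalization of a symmetric matrix, the proofs of
Theorems~\ref{thm:lower} and~\ref{thm:upper} take only one fact for granted:
K\"onig's theorem that a doubly stochastic matrix has a positive permanent.

\head{Organization:} Section~\ref{sec:bounds} compares our arguments with the
earlier ones. Theorems~\ref{thm:lower} and~\ref{thm:upper} are proved,
independently of each other, in Sections~\ref{sec:lower} and~\ref{sec:upper}.
Section~\ref{sec:alg} contains the routine passage to Theorem~\ref{thm:alg}.

\section{Bounds for the permanent}\label{sec:bounds}

\subsection{Lower bounds}
Schrijver \cite{Schrijver} proved, by an intricate argument, that for
$B\in\Omega_n$
\begin{equation}\label{eq:schrijver}
\Per\bigl(b_{ij}(1-b_{ij})\bigr)\ge\prod_{i,j}(1-b_{ij}).
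\end{equation}
This is the case $a_{ij}=b_{ij}(1-b_{ij})$ of Theorem~\ref{thm:lower}. The
general statement goes back to Vontobel \cite{Vontobel}, and we know of three
routes to it.

The proof in \cite{Gurvits,GS} fixes $A$, maximizes $W(A,B)$ over $B$, and uses
the first order conditions to reduce the claim to \eqref{eq:schrijver}. The
difficulty then lies in the quoted inequality. Csikv\'ari \cite{Csikvari} and
Lelarge \cite{Lelarge} compare a bipartite graph with its $2$-lifts, pass to
lifts of growing girth, and analyze matchings on the limiting tree. Anari and
Oveis Gharan \cite{AO} (see also Straszak and Vishnoi \cite{SV}) write the
permanent as a pairing of two real stable polynomials in $n^2$ variables. This
is the shortest of the three routes. It requires closure properties of stable
polynomials and a capacity inequality for such pairings.

\head{Our approach:} We maximize the ratio $W(A,B)/\Per(A)$ over \emph{both}
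matrices. At a maximum, the first order conditions say that $B$ is the mean of
the random permutation matrix defined by $A$. This determines the variance of
each entry of the random matrix. The second order conditions, added up, involve
only these variances. They say that the face of $\Omega_n$ containing $B$ in its
relative interior has smaller dimension than its defining equations allow,
unless $B$ is a vertex. At a vertex the claim is trivial. There is no induction,
and we need to know nothing about the correlations between different entries.

Studying an extremal matrix is a classical strategy for permanents. The Hessian
of $\log W$ in $B$ was analyzed in \cite{Vontobel}, and the mean of the random
permutation matrix is central in \cite{AR}. The closest relative of our argument
is probably the recent preprint \cite{OAI}, on entropy and face dimension of the
perfect matching polytope. It proves an entropy inequality for general graphs,
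conjectured by Anari, Oveis Gharan and Vinzant. We have seen only its title and
part of its abstract. It may well compare covariances with the dimension of a
face as we do, and we claim no priority for that idea.

\subsection{Upper bounds}
The upper bound in \cite{GS} is obtained in three stages. The permanent is
bounded by the product of Orlicz norms of the rows, for Orlicz functions
satisfying three conditions. The conditions are verified for a specially chosen
function. Finally, the resulting norm is compared with $F$, partly by numerical
checks on several intervals. As noted in \cite{AR}, this analysis can be pushed
to a constant of about $1.9022$.

Anari and Rezaei \cite{AR} use entropy to prove the sharp bound
$\Per(A)\le 2^{n/2}\max_B W(A,B)$. This does not contain
Theorem~\ref{thm:upper}, since the maximum may exceed $F(A)$.

\head{Our approach:} We keep from \cite{GS} the plan of bounding the permanent
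by a product of row norms, but use simply the average of the $\ell_1$ and
$\ell_\infty$ norms. For a $0,1$ matrix with row sums $r_i$, the resulting bound
is Minc's inequality $\Per(A)\le\prod_i (r_i+1)/2$ \cite{Minc}. Bounds of this
kind extend to nonnegative matrices by multilinearity (cf.\ \cite{Soules}), so
Lemma~\ref{lem:minc} below is not new, and the induction we give for it is
essentially Minc's. Our observation is that this weak bound is already enough.

\section{Proof of the lower bound}\label{sec:lower}
We prove Theorem~\ref{thm:lower}. For real matrices, write
$\ip UV=\sum_{i,j}u_{ij}v_{ij}$. Whenever $\Per(A)>0$, let
\[
R(A,B)=W(A,B)/\Per(A).
\]

\head{First step: $R$ attains its maximum.}
The function $a^b$ is continuous on $[0,1]^2$ except at the origin, where it
takes its largest value. The permanent is continuous and positive on
$\Omega_n$. Hence $R$ is upper semicontinuous on the compact set
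$\Omega_n\times\Omega_n$, and attains there a maximum $M\ge R(I,I)=1$.

Multiplying a row or a column of $A$ by $c>0$ multiplies both $W(A,B)$ and
$\Per(A)$ by $c$. Every strictly positive matrix can be made doubly stochastic
in this way.\footnote{This is Sinkhorn's theorem \cite{Sinkhorn}. For a proof,
note that $\sum_i\log\sum_j a_{ij}e^{z_j}$ tends to infinity with $\|z\|$ on the
hyperplane $\sum_j z_j=0$, and so has a minimum there. At that point its partial
derivatives are all equal. They are the column sums of the stochastic matrix
$\bigl(a_{ij}e^{z_j}/\sum_k a_{ik}e^{z_k}\bigr)$, so they all equal $1$.}
Therefore
\begin{equation}\label{eq:global}
W(A,B)\le M\cdot\Per(A)
\end{equation}
for all $B\in\Omega_n$ and all positive $A$. For fixed $B$ both sides are
continuous in $A$, so \eqref{eq:global} holds for all nonnegative $A$.

From now on, fix a pair with $R(A,B)=M$, and let
\[
S=\{(i,j):\ 0<b_{ij}<1\}.
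\]
It suffices to show that $S$ is empty. Indeed, $B$ is then the matrix of a
permutation $\sigma$, so $W(A,B)=\prod_i a_{i\sigma(i)}\le\Per(A)$, and $M\le1$.

\head{Second step: the optimality conditions.}
Let $X$ be the matrix of a random permutation, chosen to be $\sigma$ with
probability $\prod_i a_{i\sigma(i)}/\Per(A)$. Let $L$ be the space of real
matrices that vanish outside $S$ and have all row and column sums zero.

Take any real matrix $U$ and any $V\in L$, and set $A_t=(a_{ij}e^{tu_{ij}})$.
Then $\Per(A_t)=\Per(A)\cdot\E\, e^{t\ip UX}$, and $B+tV\in\Omega_n$ for small
$|t|$. Since $W(A,B)>0$, we have $a_{ij}>0$ on $S$. With
$h(x)=(1-x)\log(1-x)-x\log x$, the function $\log R(A_t,B+tV)$ equals, up to an
additive constant,
\[
g(t)=t\ip U{B+tV}-\log\E\, e^{t\ip UX}
+\sum_{(i,j)\in S}\bigl(tv_{ij}\log a_{ij}+h(b_{ij}+tv_{ij})\bigr).
\]
This function is smooth near $0$, and has a maximum at $0$ by \eqref{eq:global}.

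For $V=0$, the condition $g'(0)=0$ reads $\ip UB=\E\ip UX$. As $U$ is arbitrary,
$\E X=B$. The entries of $X$ are $0$ or $1$, so
\begin{equation}\label{eq:first}
\Var X_{ij}=b_{ij}(1-b_{ij}).
\end{equation}
In particular, with probability $1$, $X$ agrees with $B$ outside $S$, and thus
$X-B\in L$.

Since $h''(x)=-\frac{1-2x}{x(1-x)}$, the condition $g''(0)\le0$ reads
\begin{equation}\label{eq:second}
2\ip UV\le\Var\ip UX+Q(V),\qquad\text{where}\quad
Q(V)=\sum_{(i,j)\in S}\frac{1-2b_{ij}}{b_{ij}(1-b_{ij})}\,v_{ij}^2 .
\end{equation}

\head{Third step: counting dimensions.}
Let $d=\dim L$. Diagonalizing the covariance of the random vector $X-B\in L$, we
get an orthonormal basis $V_1,\dots,V_d$ of $L$ in which the coordinates
$\xi_k=\ip{V_k}{X-B}$ are uncorrelated. Let $\lambda_k=\Var\xi_k$. From
$X-B=\sum_k\xi_kV_k$ and \eqref{eq:first},
\begin{equation}\label{eq:diag}
\sum_{k=1}^d\lambda_k\,(V_k)_{ij}^2=b_{ij}(1-b_{ij}).
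\end{equation}
Substituting $U=sV_k$ and $V=V_k$ in \eqref{eq:second} gives
$2s\le\lambda_ks^2+Q(V_k)$ for all real $s$. This forces $\lambda_k>0$, and the
choice $s=1/\lambda_k$ yields $1\le\lambda_kQ(V_k)$. Summing over $k$ and using
\eqref{eq:diag},
\begin{equation}\label{eq:count}
d\le\sum_{k=1}^d\lambda_kQ(V_k)=\sum_{(i,j)\in S}(1-2b_{ij})=|S|-2m,
\qquad\text{where}\quad m=\sum_{(i,j)\in S}b_{ij}.
\end{equation}

Suppose $S$ is not empty. A row or a column of $B$ that meets $S$ contains no
entry $1$, so its entries in $S$ sum to $1$. Hence $S$ meets exactly $m$ rows
and exactly $m$ columns, and $L$ is defined by $2m$ homogeneous linear equations
in $|S|$ unknowns. These equations are dependent, since the row equations and
the column equations have the same sum. Thus $d\ge|S|-2m+1$, contradicting
\eqref{eq:count}. \qed

\begin{remark}
The count has a little room to spare. Replace $(1-b_{ij})^{1-b_{ij}}$ in the
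definition of $W$ by its $\gamma$-th power, where $1-1/n<\gamma\le1$. The right
side of \eqref{eq:count} becomes $|S|-2m+(1-\gamma)m$, which is still less than
$|S|-2m+1$, and the rest of the proof is unchanged. Letting $\gamma$ tend to
$1-1/n$, we get $\Per(A)\ge F(A)^{1-1/n}$ for $A\in\Omega_n$. This is an
equality for the $2\times2$ matrix with all entries $1/2$.
\end{remark}

\section{Proof of the upper bound}\label{sec:upper}
For a nonnegative vector $x$, let
\[
N(x)=\frac12\Bigl(\sum_j x_j+\max_j x_j\Bigr).
\]
Theorem~\ref{thm:upper} follows from the two lemmas below, by applying the
second to each factor in the first.

\begin{lemma}[after Minc \cite{Minc}]\label{lem:minc}
A nonnegative $n\times n$ matrix $A$ with rows $a_1,\dots,a_n$ satisfies
$\Per(A)\le\prod_i N(a_i)$.
\end{lemma}

\begin{lemma}\label{lem:row}
A nonnegative vector $x$ with $\sum_jx_j=1$ satisfies
$N(x)\le e^{1/\sqrt e}\prod_j(1-x_j)^{1-x_j}$.
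\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:minc}]
We use induction on $n$. The claim is clear if $n=1$ or if some row is zero.
Otherwise, write $a_{i1}=2t_iN(a_i)$, so that $0\le t_i\le1/2$. Deleting the
first entry of $a_k$ lowers $N(a_k)$ by at least $a_{k1}/2=t_kN(a_k)$. Expansion
along the first column therefore gives
\[
\Per(A)\le\prod_{k}N(a_k)\cdot 2\sum_{i}t_i\prod_{k\ne i}(1-t_k).
\]
Consider independent events with probabilities $t_1,\dots,t_n$. The last sum is
the probability that exactly one of them occurs. It is at most the probability
that an odd number of them occur, which is
$\frac12\bigl(1-\prod_k(1-2t_k)\bigr)\le\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:row}]
Let a largest entry of $x$ be $1-u$, so that $N(x)=1-u/2\le e^{-u/2}$. The other
entries sum to $u$. Applying $(1-t)\log(1-t)\ge-t$ to each of them,
\[
\sum_j(1-x_j)\log(1-x_j)\ \ge\ u\log u-u\ \ge\
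\log N(x)+\Bigl(u\log u-\frac u2\Bigr).
\]
The convex function $u\log u-u/2$ is smallest at $u=1/\sqrt e$, where it equals
$-1/\sqrt e$.
\end{proof}

\section{Proof of the algorithmic claim}\label{sec:alg}
We prove Theorem~\ref{thm:alg}. The algorithm is that of \cite{GS}: scale the
matrix and evaluate $F$. We only have to check that approximate scaling is
sufficient.

A bipartite matching algorithm decides whether $\Per(A)=0$. If $\Per(A)>0$, the
scaling theorem of \cite{LSW} provides, in deterministic time polynomial in the
input size and $1/\varepsilon$, positive numbers $x_i,y_j$ such that
$D=(x_ia_{ij}y_j)$ is stochastic and has column sums within $\varepsilon$ of
$1$. We take $\varepsilon=\delta/n$ with $\delta=0.01$. Since
$\Per(D)=\Per(A)\prod_ix_i\prod_jy_j$, it remains to estimate $\Per(D)$.

First, $D\ge(1-\delta)B$ entrywise for some $B\in\Omega_n$. To see this, join a
source to each row, and each column to a sink, by arcs of capacity $1-\delta$.
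Join row $i$ to column $j$ by an arc of capacity $d_{ij}$. A cut with the rows
$I$ and the columns $J$ on the source side has capacity
\[
(1-\delta)(n-|I|+|J|)+\sum_{i\in I,\ j\notin J}d_{ij}.
\]
If $|I|>|J|$, the last sum is at least $|I|-|J|-\delta\ge(1-\delta)(|I|-|J|)$.
So every cut has capacity at least $(1-\delta)n$. By the max-flow min-cut
theorem there is a flow of this value, and it is the required matrix
$(1-\delta)B$.

Thus $D=(1-\delta)B+\delta Z$ with $Z$ stochastic. On stochastic matrices,
$\log F$ is convex and takes values in $[-n,0]$. Hence
$\log F(D)\le(1-\delta)\log F(B)\le\log F(B)+\delta n$. By
Theorems~\ref{thm:lower} and~\ref{thm:upper}, and since
$(1-\delta)e^{-\delta}\ge0.98$,
\[
0.98^n F(D)\le(1-\delta)^nF(B)\le(1-\delta)^n\Per(B)\le\Per(D)\le1.84^nF(D).
\]
The two ends differ by a factor smaller than $1.88^n$, so it is enough to
evaluate $F(D)$ to within one percent. This takes polynomial time. \qed

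\begin{thebibliography}{99}

\bibitem{AO}
N. Anari and S. Oveis Gharan, \emph{A generalization of permanent inequalities
and applications in counting and optimization}, STOC 2017; arXiv:1702.02937.

\bibitem{AR}
N. Anari and A. Rezaei, \emph{A tight analysis of Bethe approximation for
permanent}, FOCS 2019; arXiv:1811.02933.

\bibitem{Csikvari}
P. Csikv\'ari, \emph{Lower matching conjecture, and a new proof of Schrijver's
and Gurvits's theorems}, J. Eur. Math. Soc. 19 (2017), 1811--1844.

\bibitem{DJ}
D. Dong and V. Jain, \emph{A deterministic $(1+\varepsilon)^n$ approximation for
the permanent of a nonnegative matrix}, arXiv:2609.11049, 2026.

\bibitem{Gurvits}
L. Gurvits, \emph{Unleashing the power of Schrijver's permanental inequality
with the help of the Bethe approximation}, arXiv:1106.2844, 2011.

\bibitem{GS}
L. Gurvits and A. Samorodnitsky, \emph{Bounds on the permanent and some
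applications}, FOCS 2014; arXiv:1408.0976.

\bibitem{JSV}
M. Jerrum, A. Sinclair and E. Vigoda, \emph{A polynomial-time approximation
algorithm for the permanent of a matrix with nonnegative entries}, J. ACM 51
(2004), 671--697.

\bibitem{KLM}
S. Kudria, J. Luo and M. Majid, \emph{Subexponential approximation of the
permanent in deterministic polynomial time}, arXiv:2609.10516, 2026.

\bibitem{Lelarge}
M. Lelarge, \emph{Counting matchings in irregular bipartite graphs and random
lifts}, SODA 2017.

\bibitem{LSW}
N. Linial, A. Samorodnitsky and A. Wigderson, \emph{A deterministic strongly
polynomial algorithm for matrix scaling and approximate permanents},
Combinatorica 20 (2000), 545--568.

\bibitem{Minc}
H. Minc, \emph{Upper bounds for permanents of $(0,1)$-matrices}, Bull. Amer.
Math. Soc. 69 (1963), 789--791.

\bibitem{OAI}
OpenAI, \emph{Entropy and face dimension of the perfect-matching polytope},
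preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Schrijver}
A. Schrijver, \emph{Counting $1$-factors in regular bipartite graphs}, J.
Combin. Theory Ser. B 72 (1998), 122--135.

\bibitem{Sinkhorn}
R. Sinkhorn, \emph{A relationship between arbitrary positive matrices and doubly
stochastic matrices}, Ann. Math. Statist. 35 (1964), 876--879.

\bibitem{Soules}
G. W. Soules, \emph{New permanental upper bounds for nonnegative matrices},
Linear and Multilinear Algebra 51 (2003), 319--337.

\bibitem{SV}
D. Straszak and N. K. Vishnoi, \emph{Belief propagation, Bethe approximation and
polynomials}, arXiv:1708.02581, 2017.

\bibitem{Valiant}
L. G. Valiant, \emph{The complexity of computing the permanent}, Theoret.
Comput. Sci. 8 (1979), 189--201.

\bibitem{Vontobel}
P. O. Vontobel, \emph{The Bethe permanent of a nonnegative matrix}, IEEE Trans.
Inform. Theory 59 (2013), 1866--1901; preliminary version in Proc. Allerton
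2010.

\end{thebibliography}
\end{document}
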